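\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\OO}{\mathcal{O}}
\allowdisplaybreaks

\title{\Large\sffamily\bfseries The reach of beta-decay kink searches for right-handed currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-1.5cm}

\begin{abstract}
A keV sterile neutrino of mass $M$ with right-handed couplings adds two terms to a beta spectrum: a standard kink of size $a$ and a left--right interference term of size $b$. A sensitivity $\epsilon$ to standard mixing has been translated to this case by the estimate $a+bM/E_0\simeq\epsilon$, with $E_0$ the endpoint. Here we derive the translation. The interference term equals a standard kink minus a positive continuum of heavier kinks. This gives optimal bounds on the reach in terms of the standard sensitivity curve alone, for any linear detector response and any Gaussian systematics. For a search limited by smooth shape uncertainties we obtain the reach in closed form. Up to electron-mass factors close to one it is $(a+b)^2+(b\ell/M)^2=\epsilon^2$, where $\ell$ is a calculable energy scale. For destructive interference the earlier estimate can be too optimistic by more than an order of magnitude.
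\end{abstract}

\section{Introduction}

Beta decay can reveal a heavy neutrino through kinematics alone: a state of mass $M$ leaves a kink in the electron spectrum at a distance $M$ below the endpoint $E_0$~\cite{Shrock}. For tritium, with $E_0\simeq18.6$~keV, this covers masses of interest for warm dark matter. KATRIN will search this range with the TRISTAN detector. Its projected statistical sensitivity to the active--sterile mixing $\sin^2\theta_s$ is $\epsilon\sim10^{-6}$ between 4 and 13~keV, and systematic effects are expected to weaken this by a factor of 10--50~\cite{TRISTAN}.

If the new state also couples to right-handed currents, the kink changes its shape. The responsible interference term had been studied for active neutrinos~\cite{Stephenson,Bonn}, and Barry, Heeck and Rodejohann~\cite{BHR} worked it out for keV states in left--right symmetric models. The signal then has two coefficients, $a$ and $b$. From the height of the distortion they estimated the reach as
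\begin{equation}
a+b\,M/E_0\simeq\epsilon\,, \label{eq:old}
\end{equation}
and left a shape analysis open. Since then, the spectrum has been calculated for all Lorentz structures~\cite{Ludl}, numerical forecasts have been made for eV~\cite{Steinbrink} and keV~\cite{Canning} masses, and KATRIN has fitted both coefficients to data for $M\le40$~eV~\cite{GNI}. Each of these forecasts and fits holds for one chosen setup. The detailed studies of systematics in the keV range~\cite{TRISTAN,Mertens,Wavelet} concern the standard kink. To our knowledge, no general relation between the two kinds of search has been derived.

In this paper we derive two such relations. The first, Eq.~\eqref{eq:band}, applies to any linear Gaussian analysis and is the best possible one that uses only the standard sensitivity curve. The second, Eq.~\eqref{eq:main}, replaces Eq.~\eqref{eq:old} when smooth shape uncertainties limit the search. We build on two known ideas. Abel inversion of the beta spectrum was used by Semkow and Li~\cite{Semkow} to separate left-handed mass eigenstates, and the mean-square polynomial approximation of algebraic singularities is a classical subject (see e.g.\ Ref.~\cite{Raitsin}).

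We fix the notation in Sec.~\ref{sec:model} and derive the results in Sec.~\ref{sec:beta}. Sec.~\ref{sec:existing} relates them to existing limits. In Sec.~\ref{sec:comparison} we compare Eqs.~\eqref{eq:old} and \eqref{eq:main} with an exactly solvable case, and we conclude in Sec.~\ref{sec:conclusion}.

\section{Model context}
\label{sec:model}

Let $E$ be the kinetic energy of the electron and $\omega=E_0-E$ the neutrino energy. The total electron energy is $E_e=\Omega-\omega$, with $\Omega\equiv E_0+m_e$. Neglecting recoil and the active masses, the spectrum with one sterile state is~\cite{BHR}
\begin{equation}
\frac{\dd\Gamma}{\dd E}\propto F(Z,E)\,p_eE_e\left[\omega^2+u(\omega)\right],\qquad u=a f_M+b\,g_M\,,
\end{equation}
where $F$ is the Fermi function and
\begin{equation}
f_m(\omega)=\omega\sqrt{\omega^2-m^2}\;\Theta(\omega-m)\,,\qquad
g_M(\omega)=\frac{m_e}{E_e}\frac{M}{\omega}\,f_M(\omega)\,.
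\end{equation}
We keep the factor $m_e/E_e$ exactly. The normalisation is a free parameter in all fits below, so the reduction of the active branch by unitarity plays no role.

In the left--right model without $W_L$--$W_R$ mixing,
\begin{equation}
a=|S_e|^2+|V_e|^2\frac{m_{W_L}^4}{m_{W_R}^4}\,,\qquad
b=-2\,\mathrm{Re}(S_eV_e)\frac{m_{W_L}^2}{m_{W_R}^2}\,, \label{eq:ab}
\end{equation}
where $S_e$ and $V_e$ are the admixtures of the heavy state in the left- and right-handed electron neutrino. Gauge-boson mixing changes these expressions but preserves $|b|\le a$~\cite{BHR}. We treat $a$ and $b$ as free within this range. Two combinations will recur:
\begin{equation}
c\equiv\frac{m_e}{\Omega-M}\,,\qquad c'\equiv c\left(1-\frac{M}{\Omega-M}\right).
\end{equation}
For tritium both lie between $0.96$ and $1$.

\section{Kink searches with right-handed currents}
\label{sec:beta}

\subsection{Electron spectrum as a sum over masses}
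\label{sec:sum}

We first express $g_M$ through standard kinks. Write $g_M=\omega\,U(p)$ with $p=\sqrt{\omega^2-M^2}$, let $p_m=\sqrt{m^2-M^2}$, and define
\begin{equation}
G(m)\equiv\frac2\pi\int_0^{p_m}\frac{U'(p')\,\dd p'}{\sqrt{p_m^2-p'^2}}
=\frac2\pi\int_0^{\pi/2}U'(p_m\sin\varphi)\,\dd\varphi\,.
\end{equation}
The integral of $p_m[(p^2-p_m^2)(p_m^2-p'^2)]^{-1/2}$ over $p'<p_m<p$ equals $\pi/2$, and $U(0)=0$. Exchanging the order of integration and then integrating by parts therefore gives
\begin{equation}
U(p)=\int_M^\omega\frac{G(m)\,m\,\dd m}{\sqrt{\omega^2-m^2}}
=G(M)\,p+\int_M^\omega G'(m)\sqrt{\omega^2-m^2}\,\dd m\,. \label{eq:abel}
\end{equation}
In our case $U=(m_eM/\Omega)(p/\omega+p/E_e)$, so that
\begin{equation}
U'=\frac{m_eM}{\Omega}\left[\frac{M^2}{\omega^3}+H(\omega)\right],\qquad
H(\omega)\equiv\frac1{E_e}+\frac{\omega^2-M^2}{\omega E_e^2}\,.
\end{equation}
Put $\omega_\varphi^2=M^2\cos^2\varphi+m^2\sin^2\varphi$, and let $\mathbf E=m^{-1}\int_0^{\pi/2}\omega_\varphi\,\dd\varphi$ be the complete elliptic integral of the second kind with modulus $\sqrt{1-M^2/m^2}$. With the standard identity $\int_0^{\pi/2}\omega_\varphi^{-3}\dd\varphi=\mathbf E/(M^2m)$ we find
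\begin{equation}
G(m)=\frac{2m_eM}{\pi\Omega}\left[\frac{\mathbf E}{m}+\int_0^{\pi/2}H(\omega_\varphi)\,\dd\varphi\right],\qquad G(M)=c\,. \label{eq:G}
\end{equation}
Eq.~\eqref{eq:abel} now yields the exact decomposition
\begin{equation}
u=(a+cb)\,f_M-b\int_M^{E_0}K(m)\,f_m\,\dd m\,,\qquad K\equiv-G'\,. \label{eq:sum}
\end{equation}

The kernel $K$ is positive. Indeed, $\mathbf E\ge1$ decreases with $m$, so $-\partial_m(\mathbf E/m)\ge1/m^2$. Moreover $0\le\partial_m\omega_\varphi\le\sin\varphi$, and
\begin{equation}
0<H'=\frac{2+M^2/\omega^2}{E_e^2}+\frac{2(\omega^2-M^2)}{\omega E_e^3}\le\frac3{m_e^2}+\frac{2E_0}{m_e^3}\,.
\end{equation}
Hence
\begin{equation}
K(m)\ge\frac{2m_eM}{\pi\Omega}\left(\frac1{m^2}-\frac3{m_e^2}-\frac{2E_0}{m_e^3}\right)>0
\qquad\text{for } E_0<m_e/2\,.
\end{equation}
We assume $E_0<m_e/2$ from now on, which covers $^3$H, $^{63}$Ni and $^{35}$S.

The weights in Eq.~\eqref{eq:sum} can be projected out of a spectrum. For a smooth function $\lambda(m)$ with compact support in $(0,E_0)$, set $\tilde\lambda(t)=\lambda(\sqrt t)$ and
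\begin{equation}
\Lambda[u]\equiv\frac4\pi\int_0^{E_0}\dd\omega\,u(\omega)\int_{\omega^2}^{E_0^2}\frac{\tilde\lambda''(t)\,\dd t}{\sqrt{t-\omega^2}}\,. \label{eq:Lambda}
\end{equation}
Doing the $\omega$ integral first gives $\Lambda[f_m]=\int_{m^2}^{E_0^2}(t-m^2)\tilde\lambda''\dd t=\lambda(m)$, and in particular $\Lambda[\omega^2]=0$.

This settles when the spectrum can be imitated without right-handed currents. For $b\le0$ all weights in Eq.~\eqref{eq:sum} are non-negative, so destructive interference has exactly the spectrum of a left-handed state plus a continuum of heavier ones. For $b>0$, take a nonzero $\lambda\ge0$ supported above $M$. Then $\Lambda[u]=-b\int K\lambda\,\dd m<0$, whereas every left-handed spectrum with the same endpoint has $\Lambda\ge0$. Constructive interference is thus distinctive for all $M<E_0$, while the peak found in Ref.~\cite{BHR} requires $M\le E_0/2$.\footnote{This is a statement of principle. An endpoint shift $\delta E_0$ contributes $-(4\delta E_0/\pi)\int\lambda\,m^{-2}\dd m$ to $\Lambda$, so the test needs $|\delta E_0|\ll bM$. The correlation of $b$ with the endpoint is known from Refs.~\cite{Bonn,Steinbrink}. A practical criterion for a single sterile state is given in Eq.~\eqref{eq:id}.}

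\subsection{Limits from a standard mass scan}
\label{sec:scan}

Consider any analysis with Gaussian errors in which $u$ and the nuisance parameters enter linearly. After profiling over the latter, the expected $\Delta\chi^2$ is a positive semi-definite quadratic form in $u$. We write
\begin{equation}
\Delta\chi^2=z^2\langle u,u\rangle=z^2\|u\|^2\,,
\end{equation}
where $z^2$ is the critical value at the chosen confidence level. The detector response, backgrounds, covariance matrices and pull terms enter only through this scalar product, for differential and integral measurements alike. The reach is the contour $\|u\|=1$. The standard sensitivity curve is $\epsilon(m)=1/\|f_m\|$, and we abbreviate $\epsilon\equiv\epsilon(M)$.

The best-fit mixings at two trial masses have the correlation $\gamma(m,m')=\epsilon(m)\epsilon(m')\langle f_m,f_{m'}\rangle$. With $\tilde K(m)\equiv K(m)\,\epsilon/\epsilon(m)$, Eq.~\eqref{eq:sum} gives
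\begin{equation}
\begin{split}
\epsilon^2\|u\|^2={}&(a+cb)^2-2b(a+cb)\int\tilde K(m)\gamma(M,m)\,\dd m\\
&+b^2\iint\tilde K(m)\tilde K(m')\gamma(m,m')\,\dd m\,\dd m'\,.
\end{split}\label{eq:exact}
\end{equation}
A standard mass scan with its correlations therefore determines the reach exactly, without a new fit. If only the curve $\epsilon(m)$ is known, the triangle inequality and $K>0$ give
\begin{equation}
\boxed{\;a+cb-\kappa|b|\;\le\;\epsilon\|u\|\;\le\;a+cb+\kappa|b|\,,\qquad
\kappa\equiv\int_M^{E_0}K(m)\frac{\epsilon(M)}{\epsilon(m)}\,\dd m\,.\;} \label{eq:band}
\end{equation}
By the Cauchy--Schwarz inequality the same bounds hold for $\epsilon^2\langle f_M,u\rangle$, which is the expectation value of the mixing returned by a standard fit at mass $M$. An \emph{observed} upper limit from that fit is thus also a valid limit on $a+cb-\kappa|b|$.

These bounds cannot be improved without further information. Take any smooth curve $1/\epsilon(m)$ with compact support in $(0,E_0)$. Consider an analysis that retains only two quantities $\Lambda_{1,2}$ of the form \eqref{eq:Lambda}, with independent errors $1/z$ and $\lambda_1+i\lambda_2=e^{i\vartheta(m)}/\epsilon(m)$. It has $\|u\|=|\Lambda_1[u]+i\Lambda_2[u]|$, and so reproduces the given curve for every smooth phase $\vartheta$. For $\vartheta=0$ we get $\epsilon\|u\|=|a+cb-\kappa b|$. If $\vartheta$ rises from $0$ to $\pi$ in a narrow interval just above $M$, we approach $|a+cb+\kappa b|$. Moving this step through $(M,E_0)$ replaces $\pm\kappa$ by any value in between. In particular, $\|u\|$ can be arbitrarily small whenever the lower bound is negative.

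A simple case arises if the experiment is no more sensitive at any higher mass, i.e.\ $\epsilon(m)\ge\epsilon$ for $m>M$. Then $\kappa\le c-G(E_0)$, and Eq.~\eqref{eq:G} gives $G(E_0)\ge2m_eM/(\pi\Omega E_0)$. For tritium this implies
\begin{equation}
\epsilon\|u\|\ \ge\ a+0.61\,b\frac{M}{E_0}\quad(b\ge0)\,,\qquad
\epsilon\|u\|\ \le\ a+0.61\,b\frac{M}{E_0}\quad(b\le0)\,. \label{eq:simple}
\end{equation}
An expression of the type \eqref{eq:old} is then a guarantee for constructive interference, but only a best case for destructive interference.

\subsection{Smooth shape uncertainties}
\label{sec:shape}

We now calculate $\Delta\chi^2$ for a differential measurement whose smooth spectral shape is uncertain. The fit uses fine bins in a window $[\omega_1,\omega_2]$ with $0\le\omega_1<M<\omega_2<E_0$. Let $N(\omega)$ be the expected number of counts per unit energy without a signal, including background. The signal adds
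\begin{equation}
\delta N(\omega)=\int\dd\eta\,R(\eta)\,v(\omega-\eta)\,,\qquad
v(\omega)=\rho(\omega)u(\omega)+\int_0^\omega T(\omega,\omega')u(\omega')\,\dd\omega'\,.
\end{equation}
The smooth function $\rho>0$ contains the exposure, the efficiency and $Fp_eE_e$. The smooth kernel $T$ describes energy-loss tails, and $R$ is the normalised line shape.

We parametrise the window by $2\omega=\omega_1+\omega_2-(\omega_2-\omega_1)\cos\theta$ with $0\le\theta\le\pi$. The kink sits at $\theta_0\in(0,\pi)$, where $\dd\omega/\dd\theta$ equals
\begin{equation}
L\equiv\sqrt{(M-\omega_1)(\omega_2-M)}\,.
\end{equation}
The shape uncertainty is $N\to N+qP$, with $P=\sum_jP_j\cos j\theta$ and $q$ smooth and positive for $\omega>\omega_1$. The coefficients with $j<n$ are free, and form an arbitrary polynomial in $\omega$ with $n$ parameters. The choice $q=N$ gives the usual polynomial shape factor (cf.\ Ref.~\cite{Wavelet}), while $q=N/\omega$ also contains the $1/\omega$ term of an endpoint shift. The higher coefficients may be constrained by pull terms. With $y\equiv\delta N/q$, $w\equiv(q^2/N)\,\dd\omega/\dd\theta$ and $w_0\equiv w(\theta_0)$,
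\begin{equation}
\Delta\chi^2=\min_P\bigg[\int_0^\pi w\,(y-P)^2\dd\theta+\frac\pi2w_0\sum_{j\ge n}\frac{P_j^2}{\tau_j}\bigg]\,,\qquad\tau_j=\tau(j/n)\,. \label{eq:chi}
\end{equation}
Here $\tau\ge0$ is any bounded Lipschitz function. It gives the ratio of systematic to statistical variance of a mode, and $\tau_j=0$ means $P_j=0$. We assume that $w$ is bounded, twice continuously differentiable near $\theta_0$, and at least a positive multiple of $\sin^{4s}\theta$ for some integer $s\ge1$.

We evaluate Eq.~\eqref{eq:chi} for large $n$, at fixed $M$, window, $N$, $q$, $\rho$, $T$ and $\tau$. To keep the resolution in the leading term, we give $n\eta$ a fixed distribution of bounded support. This includes perfect resolution and a Gaussian cut off far in its tails. All error terms below are uniform in $a$ and $b$, which is essential near $a+cb=0$.

\paragraph{Threshold behaviour.}
Write $u=\psi f_M$ with $\psi=a+b\,m_eM/(\omega E_e)$. Then
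\begin{equation}
\psi_0\equiv\psi(M)=a+cb\,,\qquad\psi_1\equiv\psi'(M)=-c'b/M\,.
\end{equation}
The tail integral raises each power of $x=\omega-M$ by one. Hence $v=0$ for $x<0$, and for $x>0$
\begin{equation}
v=B\left[\psi_0\,x^{1/2}h_0(x)+\psi_1\,x^{3/2}h_1(x)\right],\qquad B=\sqrt2\,\rho(M)M^{3/2}\,, \label{eq:v}
\end{equation}
where $h_{0,1}$ are smooth, independent of $a$ and $b$, and equal to one at $x=0$.

We use the standard expansion of a Fourier integral at an algebraic singularity~\cite{Erdelyi}. For $\alpha>0$ and smooth $h$,
\begin{equation}
\int_{\theta_*}^\pi(\theta-\theta_*)^\alpha h(\theta)\cos j\theta\,\dd\theta
=\frac{\Gamma(\alpha+1)h(\theta_*)}{j^{\alpha+1}}\cos\!\Big(j\theta_*+\frac{\pi(\alpha+1)}2\Big)+\OO(j^{-\alpha-2})\,, \label{eq:erdelyi}
\end{equation}
provided the integrand is a smooth function of $\cos\theta$ near $\pi$, so that this end does not contribute. A shift $\eta$ moves the kink to $\theta_*=\theta_0+\eta/L+\OO(n^{-2})$ and changes its amplitude by a relative amount $\OO(1/n)$. Let $k=j/L$ and $\hat R(k)=\int Re^{ik\eta}\dd\eta$. For $j\ge n$ the coefficients of $y=\sum_jy_j\cos j\theta$ are then
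\begin{equation}
y_j=\frac{B\,k^{-3/2}}{\sqrt\pi\,q(M)L}\,\mathrm{Re}\!\left[e^{i(j\theta_0+3\pi/4)}\hat R(k)\Big(\psi_0+\frac{3i\psi_1}{2k}\Big)\right]+\OO\!\Big(\frac{j\,e_j}{n^2}\Big)\,, \label{eq:yj}
\end{equation}
where $e_j\equiv|\psi_0|j^{-3/2}+|\psi_1|Lj^{-5/2}$. Eq.~\eqref{eq:erdelyi} also gives $y_j=\OO(e_j)$. Since $e_j\le e_n(n/j)^{3/2}$, both $\sum_{j\ge n}e_j^2/n$ and $\sum_{j\ge n}je_j^2/n^2$ are $\OO(e_n^2)$.

\paragraph{Constant weight.}
If $w$ is replaced by $w_0$, the modes in Eq.~\eqref{eq:chi} decouple. The residual $y-P$ and the minimum are
\begin{equation}
r=\sum_{j\ge n}r_j\cos j\theta\,,\qquad r_j=\frac{y_j}{1+\tau_j}\,,\qquad
Q_0=\frac\pi2w_0\sum_{j\ge n}\frac{y_j^2}{1+\tau_j}\,.
\end{equation}
Insert Eq.~\eqref{eq:yj} and use $(\mathrm{Re}\,Z)^2=(|Z|^2+\mathrm{Re}\,Z^2)/2$. The second term is $e^{2ij\theta_0}$ times an amplitude that changes by $\OO(e_j^2/n)$ per step. Because $0<\theta_0<\pi$, summation by parts bounds its sum by $\OO(e_n^2)$. In the first term the sum can be replaced by an integral with the same error. Thus
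\begin{equation}
Q_0=\frac{N_*}{2M}\left(\psi_0^2J_3+\frac94\psi_1^2J_5\right)+\OO(e_n^2)\,,\qquad
J_i\equiv\int_{n/L}^\infty\frac{|\hat R(k)|^2}{1+\tau(kL/n)}\frac{\dd k}{k^i}\,, \label{eq:Q0}
\end{equation}
with $N_*\equiv\rho(M)^2M^4/N(M)$. Without background and tails, $N_*$ is the count density at the kink. By our scaling, $J_i$ is a positive constant times $n^{1-i}$. The leading term is therefore at least a constant times $ne_n^2$, and the relative error is $\OO(1/n)$.

\paragraph{General weight.}
It remains to show that only the value of $w$ at the kink matters. Let $X=\cos\theta-\cos\theta_0$, which is proportional to $(\omega-M-\eta)+\eta$. Multiplying the shifted kink by the first part raises $\alpha$ by one, and the second part is $\OO(1/n)$. By Eq.~\eqref{eq:erdelyi}, the coefficients of $Xy$ are $\OO(e_j/n)$ for $j\ge n$. For $j>n$, those of $Xr$ are
\begin{equation}
\frac{r_{j+1}+r_{j-1}}2-r_j\cos\theta_0=\frac{(Xy)_j}{1+\tau_j}+\OO(e_j/n)=\OO(e_j/n)\,, \label{eq:Xr}
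\end{equation}
because $\tau$ is Lipschitz. They are $\OO(e_n)$ for $j=n-1,n$ and vanish below. By Parseval's identity, $\int Xr^2\dd\theta$ and $\int X^2r^2\dd\theta$ are both $\OO(e_n^2)$. A bounded function $\phi$ that is twice continuously differentiable near $\theta_0$ has the form $\phi(\theta_0)+\mathrm{const}\cdot X+\OO(X^2)$, and so
\begin{equation}
\int_0^\pi\phi\,r^2\dd\theta=\phi(\theta_0)\int_0^\pi r^2\dd\theta+\OO(e_n^2)\,. \label{eq:local}
\end{equation}
Choosing $P=y-r$ in Eq.~\eqref{eq:chi} and $\phi=w$ gives $\Delta\chi^2\le Q_0+\OO(e_n^2)$.

For the opposite inequality, take any $t=\sum_{j\ge n}t_j\cos j\theta$. We use $w(y-P)^2\ge2w_0t(y-P)-w_0^2t^2/w$ and $P_j^2/\tau_j\ge2P_jt_j-\tau_jt_j^2$. The terms containing $P$ cancel, which leaves
\begin{equation}
\Delta\chi^2\ge\frac\pi2w_0\sum_{j\ge n}\left(2t_jy_j-\tau_jt_j^2\right)-w_0^2\int_0^\pi\frac{t^2}{w}\,\dd\theta\,. \label{eq:dual}
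\end{equation}
Let $\tilde r$ be $r$ without its first $2s$ modes. It obeys the same estimates as $r$, including Eq.~\eqref{eq:local}. Choose $t=D\tilde r$ with $D=(\sin\theta/\sin\theta_0)^{2s}$, so that $t$ has no modes below $n$. Since $D-1$ is $X$ times a polynomial in $\cos\theta$, Eq.~\eqref{eq:Xr} gives $t_j=r_j+\OO(e_j/n)$, except for a fixed number of modes near $j=n$ where the difference is $\OO(e_n)$. The function $D^2/w$ is bounded, so Eq.~\eqref{eq:local} applies to the last integral. Up to $\OO(e_n^2)$, the right-hand side of Eq.~\eqref{eq:dual} is thus $\frac\pi2w_0\sum_{j\ge n}[2r_jy_j-(1+\tau_j)r_j^2]=Q_0$. Together with Eq.~\eqref{eq:Q0}, this proves
\begin{equation}
\Delta\chi^2=\frac{N_*}{2M}\left[(a+cb)^2J_3+\frac{9c'^2b^2}{4M^2}J_5\right]\big[1+\OO(1/n)\big]\,. \label{eq:result}
\end{equation}

\subsection{Expected limits}
\label{sec:limits}

Setting $b=0$ in Eq.~\eqref{eq:result} gives the standard sensitivity, $\epsilon^2=2Mz^2/(N_*J_3)$ at leading order. The reach for right-handed currents is then the ellipse
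\begin{equation}
\boxed{\;(a+cb)^2+\left(\frac{c'\ell}{M}\right)^2b^2=\epsilon^2\,\big[1+\OO(1/n)\big]\,,\qquad\ell\equiv\frac32\sqrt{\frac{J_5}{J_3}}\,.\;} \label{eq:main}
\end{equation}
This is our central result. The Fermi function, efficiency, background and energy-loss tails have been absorbed into $\epsilon$. The scale $\ell$ measures the width of the region around the kink from which the fit draws its information, and $\ell\le3L/(2n)$ by Eq.~\eqref{eq:Q0}. The remaining formulae of this section hold at leading order in $1/n$.

For a polynomial shape factor ($\tau=0$), perfect resolution, $\omega_1=0$ and $c\simeq c'\simeq1$, Eq.~\eqref{eq:main} becomes
\begin{equation}
(a+b)^2+\frac{9}{8n^2}\,\frac{\omega_2-M}{M}\,b^2\simeq\epsilon^2\,,\qquad
\epsilon\simeq\frac{2zn}{\sqrt{N_*(\omega_2-M)}}\,. \label{eq:poly}
\end{equation}
The interference term is not suppressed by $M/E_0$. The shape factor absorbs the broad part of the distortion and leaves the threshold coefficient $a+b$. Near $b=-a$ the onset changes from $x^{1/2}$ to $x^{3/2}$, which a smooth function imitates much more easily.

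The loss near $b=-a$ can be bounded without knowing $n$, $R$ or $\tau$. Let $\Phi\le1$ be the factor multiplying $k^{-i}$ in $J_i$, and let $I(k)=\int_k^\infty\Phi\,k'^{-3}\dd k'\le1/(2k^2)$. Then $J_3^2=2\int I\,\Phi\,k^{-3}\dd k\le J_5$, with equality for $\Phi=1$. Hence $\ell^2\ge9Mz^2/(2N_*\epsilon^2)$. Maximising $a$ over the ellipse, we obtain an expected limit that holds for every $b$:
\begin{equation}
a\le\epsilon\sqrt{1+\Big(\frac{cM}{c'\ell}\Big)^2}\le\epsilon\sqrt{1+\frac{2c^2}{9c'^2}\,\frac{MN_*\epsilon^2}{z^2}}\,. \label{eq:noblind}
\end{equation}
At given $\epsilon$ and $N_*$, a polynomial fit with perfect resolution is the worst case in this class.

Suppose finally that a kink is found, and ask how large $b$ must be to be distinguished from zero when $a$ and $M$ are both fitted. We take $R$ smooth and linearise in the mass shift $\delta M$, as is appropriate for $|b|\ll a$. By Eq.~\eqref{eq:v}, $\partial_Mv=-\partial_\omega v$ up to a term of the form $x^{1/2}$ times a smooth function, whose effect is smaller by $1/n$. Integration by parts turns $-\partial_\omega v$ into a standard kink with the signed line shape $-R'$. With $\mu=a\,\delta M$, this adds $i\mu k$ to the round bracket in Eq.~\eqref{eq:yj}. The estimates of Sec.~\ref{sec:shape} hold with $|\psi_0|\to|\psi_0|+n|\mu|/L$ in $e_j$, and give
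\begin{equation}
\Delta\chi^2\simeq\frac{N_*}{2M}\left(\psi_0^2J_3+\frac94\psi_1^2J_5+3\mu\psi_1J_3+\mu^2J_1\right),
\end{equation}
where now $\psi_0=\delta a+cb$. This form is positive definite, since $J_3^2<J_1J_5$. Minimising over $\psi_0$ and $\mu$ shows that the interference is resolved for
\begin{equation}
|b|\ge b_{\rm id}\equiv\epsilon\,\frac{M}{c'\ell}\left(1-\frac{J_3^2}{J_1J_5}\right)^{-1/2}. \label{eq:id}
\end{equation}

For $\tau=0$ and a Gaussian line of width $\sigma$, the $J_i$ are exponential integrals:
\begin{equation}
J_{2i-1}=\tfrac12\,(L/n)^{2i-2}\,\mathrm{E}_i(n^2\sigma^2/L^2)\,.
\end{equation}
As a benchmark, take tritium with $M=10$~keV, $0\le\omega\le15$~keV, $\sigma=0.13$~keV and $n=10$. Then $\mathrm{E}_{1,2,3}=2.84$, $0.871$, $0.469$, and $\ell=0.78$~keV. The reach is $a=0.50\,\epsilon$ for $b=a$ and $a=13\,\epsilon$ for $b=-a$, and $b_{\rm id}=20\,\epsilon$.

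\section{Existing limits}
\label{sec:existing}

Published kink searches can be reinterpreted with Eq.~\eqref{eq:band}, to the extent that their likelihoods are Gaussian. Wherever $\kappa\le c$, a limit on $\sin^2\theta_s$ remains valid as a limit on $a$ for all $b\ge0$. The same applies to the TRISTAN projection~\cite{TRISTAN} with all its systematics included, and Eq.~\eqref{eq:simple} holds in particular at its most sensitive mass. For $b<0$ the published value cannot simply be taken over. We stress that Ref.~\cite{TRISTAN} models specific instrumental effects, which need not have the form of Eq.~\eqref{eq:chi}. Our benchmark is therefore not a TRISTAN forecast. Such a forecast would follow from Eq.~\eqref{eq:exact}, given the correlations of the standard scan.

In the left--right model, colliders restrict $b$. ATLAS excludes a $W'$ with Standard Model couplings below $6.0$~TeV in the channel with an electron and missing energy~\cite{ATLAS}. Taking this value as indicative for $W_R$ gives $\zeta\equiv|V_e|m_{W_L}^2/m_{W_R}^2\lesssim1.8\times10^{-4}$. Eq.~\eqref{eq:ab} implies $a+cb\ge(|S_e|-\zeta)^2$, so a null result described by Eq.~\eqref{eq:main} yields
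\begin{equation}
|S_e|\le\sqrt\epsilon+\zeta\,.
\end{equation}
For $\epsilon=10^{-6}$, interference with $W_R$ exchange can thus weaken the limit on $|S_e|^2$ by at most 40\%. Conversely, $|b|\le2|S_e|\zeta\lesssim1.1\times10^{-5}$ even for $|S_e|^2=10^{-3}$, the order of the best present laboratory bounds~\cite{TRISTAN}. In our benchmark, resolving this interference would require $\epsilon\lesssim6\times10^{-7}$. We have not imposed the astrophysical constraints discussed in Ref.~\cite{BHR}.

\section{Comparison to the kink-height estimate}
\label{sec:comparison}

Eq.~\eqref{eq:main} is asymptotic. We have not calculated the constant in its error term, and the expansion is not uniform as $M$ approaches an edge of the window. It is therefore useful to test it in a case that can be solved for every $n$.

Take units with $M=1$, the window $0\le\omega\le2$, $\rho=1$, $N=\omega^2$, $q=\omega$, $T=\tau=0$, perfect resolution and $m_e\to\infty$. Then $y=(a+b/\omega)\sqrt{\omega^2-1}$ above the kink, and the minimisation is a projection on Legendre polynomials $\mathcal P_j$:
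\begin{equation}
\Delta\chi^2=\frac43a^2+(3-2\ln2)\,ab+\frac12b^2-\sum_{j<n}\Big(j+\frac12\Big)\left[\int_1^2y\,\mathcal P_j(\omega-1)\,\dd\omega\right]^2. \label{eq:legendre}
\end{equation}
The required moments $A_j=\int_1^2\omega^j\sqrt{\omega^2-1}\,\dd\omega$ follow from
\begin{equation}
A_{-1}=\sqrt3-\frac\pi3\,,\quad A_0=\sqrt3-\frac{\ln(2+\sqrt3)}2\,,\quad
(j+2)A_j=2^{j-1}3^{3/2}+(j-1)A_{j-2}\,.
\end{equation}

\begin{table}[ht]
\centering
\begin{tabular}{llccccc}
\hline
 & & $n=2$ & $3$ & $4$ & $5$ & $6$\\
\hline
$b=+a$ & exact, Eq.~\eqref{eq:legendre} & 0.65 & 0.50 & 0.54 & 0.50 & 0.52\\
 & ellipse, Eq.~\eqref{eq:poly} & 0.48 & 0.49 & 0.50 & 0.50 & 0.50\\
 & height, Eq.~\eqref{eq:old} & 0.67 & 0.67 & 0.67 & 0.67 & 0.67\\
\hline
$b=-a$ & exact, Eq.~\eqref{eq:legendre} & 1.7 & 3.8 & 3.5 & 5.4 & 5.4\\
 & ellipse, Eq.~\eqref{eq:poly} & 1.9 & 2.8 & 3.8 & 4.7 & 5.7\\
 & height, Eq.~\eqref{eq:old} & 2.0 & 2.0 & 2.0 & 2.0 & 2.0\\
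\hline
\end{tabular}
\caption{Reach $a/\epsilon$ for a kink in the middle of the window and $n$ free shape parameters. For Eq.~\eqref{eq:old} the window is taken to cover the whole spectrum, $E_0\simeq2M$.}
\label{tab}
\end{table}

Table~\ref{tab} shows the result. The height estimate works well for $n=2$, where only the normalisation and endpoint are free. The ellipse is closer for each larger $n$ shown, and is accurate to 15\% for $n=4$--$6$.

In the benchmark of Sec.~\ref{sec:limits}, Eq.~\eqref{eq:old} gives $a=2.2\,\epsilon$ for $b=-a$, which is too optimistic by a factor of six. This factor grows roughly linearly with $n$ until $c'\ell/M$ falls to $1-c$. The reach then saturates at $a=\epsilon/(1-c)$, and the factor at $(\Omega-M)/E_0\simeq28$ for tritium. For $b=a$ and large $n$, Eq.~\eqref{eq:old} is instead too pessimistic, by a factor $(1+c)/(1+M/E_0)$.

\section{Conclusion}
\label{sec:conclusion}

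Searches for keV sterile neutrinos are usually reported for a purely left-handed kink. We have shown how their results carry over to right-handed currents. The interference term is an explicit superposition of standard kinks, so a standard mass scan with its correlations fixes the reach exactly. The sensitivity curve alone gives the optimal bounds of Eq.~\eqref{eq:band}. When smooth shape uncertainties dominate, the reach is the ellipse of Eq.~\eqref{eq:main}, with a relative error of order $1/n$ for all interference strengths. Constructive interference is then easier to find than the kink height suggests, and destructive interference much harder, although Eq.~\eqref{eq:noblind} limits the loss. If experiments publish the correlations between trial masses along with their exclusion curves, their limits can be converted to right-handed currents without repeating the analysis.

\end{document}
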